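\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newenvironment{proof}{\par\noindent{\bf Proof.}}{\hfill$\Box$\par\bigskip}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Krull orders in nilpotent groups of arbitrary class and their
semigroup algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a submonoid $S$ of a torsion free nilpotent group it is
determined when the algebra $K[S]$ is a noncommutative Krull domain,
and its class group is computed. Krull orders in finitely generated
nilpotent groups are described by finitely many functions induced
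from homomorphisms of subgroups onto $\Z$. This carries work of
Chouinard on abelian groups, and of Jespers and Okni\'nski on groups
of class two, to every nilpotency class. From class three onwards
there are finitely generated Krull orders that are neither
normalizing nor Noetherian.
\end{abstract}

\section{Introduction}

This paper is concerned with semigroup algebras $K[S]$, over a field
$K$, that are Krull orders but need not be Noetherian. By a Krull
order we mean a maximal order with the ascending chain condition on
two-sided divisorial ideals. The corresponding notion for monoids is
due to Wauters \cite{wau} (see also \cite{ger,book}). The problem has
two parts: to express the property of $K[S]$ in terms of $S$, and to
find the monoids that occur.

For commutative monoids both parts were settled by Chouinard
\cite{cho}. If $S$ generates a torsion free abelian group $G$, then
$K[S]$ is a Krull domain exactly when $S$ is a Krull order and its
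unit group $\U(S)$ has the ascending chain condition on cyclic
subgroups. The class groups of $S$ and $K[S]$ then agree, and $S$ is
defined by inequalities $h\geq 0$ for homomorphisms $h\colon G\to\Z$.
In the noncommutative Noetherian setting, maximal orders were studied
by Brown \cite{brown} for algebras of polycyclic-by-finite groups,
and by Goffa, Jespers and Okni\'nski \cite{gjo} for algebras of their
submonoids.

Without the Noetherian hypothesis, the problem was taken up for
submonoids of torsion free nilpotent groups by Jespers and Okni\'nski
\cite{jok,jok2} (for a survey see \cite{okn}). They obtained a
complete description when $G$ has class two and $G/G'$ is torsion
free with the ascending chain condition on cyclic subgroups. The
Krull orders found there contain $G'$. So they are normalizing, that
is, $sS=Ss$ for all $s\in S$, and they are lifted from commutative
monoids. Groups of higher class were left open. Prime ideals of
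submonoids are known to be more complicated in class three
\cite{prime}, but to our knowledge it was not known whether a Krull
order in a nilpotent group can fail to be normalizing.

Here we treat all nilpotency classes. Theorem~\ref{algebra} says
that, for a monoid $S$ generating any torsion free nilpotent group,
$K[S]$ is a Krull order if and only if $S$ is one and the group of
central units of $S$ has the ascending chain condition on cyclic
subgroups. Theorem~\ref{structure} describes the Krull orders in a
finitely generated nilpotent group $G$. Chouinard's homomorphisms
have to be replaced by functions $G\to\Z$ that are homomorphisms only
on a subgroup, possibly of infinite index. The main step is to
construct such a function from a divisorial prime ideal, with no
chain condition on one-sided ideals available. As an application,
every free nilpotent group of finite rank at least two and class at
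least three contains a continuum of non-isomorphic Krull orders that
are not normalizing. One of them yields a finitely generated Krull
domain that is not Noetherian.

\section{Algebras of submonoids of nilpotent groups}

Throughout, $G$ is a nilpotent group with upper central series
$\{1\}=Z_0\subseteq Z_1\subseteq\cdots$, and $Z=Z_1$. A submonoid $S$
is an order in $G$ if $G=SS^{-1}=S^{-1}S$. Every submonoid of $G$ is
an order in the subgroup it generates. Ideals are two-sided and
non-empty. A fractional ideal of $S$ is a non-empty set $I\subseteq
G$ with $SIS=I$ and $cI,Id\subseteq S$ for some $c,d\in S$. Put
$(J:_lI)=\{g\in G\mid gI\subseteq J\}$ and $(J:_rI)=\{g\in G\mid
Ig\subseteq J\}$. The order $S$ is maximal if $(I:_lI)=(I:_rI)=S$ for
every ideal $I$. In that case, for a fractional ideal $I$, the sets
$(S:_lI)$ and $(S:_rI)$ are the same fractional ideal $(S:I)$. One
calls $I$ divisorial if it equals $I^*=(S:(S:I))$.

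If $S$ is a Krull order, the divisorial fractional ideals form a free
abelian group $D(S)$ under $I*J=(IJ)^*$. The set $X(S)$ of divisorial
prime ideals is a basis, and $I\subseteq J$ holds in $D(S)$ exactly
when every exponent of $I$ is at least the corresponding exponent of
$J$ (see \cite{wau} or \cite[Section 3]{ger}). The class group
$\Cl(S)$ is $D(S)$ modulo the subgroup of all $gS$ with $gS=Sg$. The
same terminology and notation apply to an Ore domain $R$, with
non-zero ideals and with its division ring of quotients $Q_{cl}(R)$
in place of $G$.

For a Krull order $S$, let $B$ be the set of $b\in G$ such that $SbS$
is a fractional ideal. For $b\in B$ and $P\in X(S)$, let $v_P(b)$ be
the exponent of $P$ in $(SbS)^*$. Thus $v_P(b)=0$ for almost all $P$,
and
$$S=\{b\in B\mid v_P(b)\geq0\mbox{ for all }P\},\qquad
P=\{s\in S\mid v_P(s)>0\}.$$
In general $B\neq G$, and $v_P$ is not a homomorphism.

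\begin{lemma}\label{val}
Let $S$ be a Krull order in $G$. Then $B$ is a monoid containing $Z$
and all fractional ideals, and the following hold for $P\in X(S)$.
\begin{enumerate}
\item If $I$ is a fractional ideal, the exponent of $P$ in $I^*$ is
$\min_{b\in I}v_P(b)$.
\item If $a,b\in B$ then $v_P(ab)\geq v_P(a)+v_P(b)$, with equality
if $a\in Z$. There exists $u\in S$ with $v_P(u)=0$ and
$v_P(aub)=v_P(a)+v_P(b)$.
\item Given integers $n_{P'}$, $P'\in X(S)$, almost all zero, there
exists $b\in B$ with $v_P(b)=n_P$ and $v_{P'}(b)\geq n_{P'}$ for all
$P'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Products of fractional ideals are fractional ideals, and so is $zS$
for $z\in Z$. This gives the assertion on $B$. If $b\in I$ then
$(SbS)^*\subseteq I^*$, so $v_P(b)$ is at least the exponent of $P$
in $I^*$. Strict inequality for all $b\in I$ would give $I\subseteq
P*I^*\subsetneq I^*$, which is impossible. This proves (1). Part (3)
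is (1) for the divisorial ideal with exponents $n_{P'}$.

By (1), the least value of $v_P$ on $SaSbS$ is $v_P(a)+v_P(b)$. This
gives the inequality in (2). If the least value is attained at
$saubs'$, with $s,u,s'\in S$, then the inequality shows that $u$ is
as required. Finally, $SaSbS=SabS$ if $a\in Z$.
\end{proof}

In the rest of this section $G$ is torsion free, $S$ is an order in
$G$, and $R=K[S]$. We use some standard facts (see \cite{pas}). The
groups $G$ and $G/Z$ can be ordered, $K[G]$ is a domain with only
trivial units, and algebras of finitely generated subgroups are
Noetherian. Hence $K[G]$ and $R$ are Ore domains with the same
division ring of quotients $Q$. Fix a two-sided invariant order on
$G$ and let $\ell(\alpha)$ be the largest element in the support of
$0\neq\alpha\in K[G]$. The map $\ell$ extends to a group homomorphism
$Q\setminus\{0\}\to G$.

The second assertion of the next lemma is a form of Zalesskii's
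intersection theorem. We include a proof since $G$ need not be
finitely generated.

\begin{lemma}\label{centre}
If $I$ is a non-zero ideal of $R$, then $IK[G]=K[G]I$, and this ideal
of $K[G]$ contains a non-zero element of $K[Z]$.
\end{lemma}
\begin{proof}
Let $\alpha\in I$, $s\in S$, and let $G_0$ be the group generated by
$s$ and $\supp(\alpha)$. Put $J_0=\sum_{n\geq0}s^n\alpha K[G_0]$. The
chain $J_0\subseteq s^{-1}J_0\subseteq s^{-2}J_0\subseteq\cdots$ of
right ideals of $K[G_0]$ stabilizes. So $s^{-1}J_0=J_0$ and
$s^{-1}\alpha\in IK[G]$. Hence $J=IK[G]$ is an ideal of $K[G]$, and
by symmetry $J=K[G]I$.

It suffices to show that $J\cap K[Z_{k+1}]\neq0$ implies $J\cap
K[Z_k]\neq0$ for $k\geq1$. Let $E_k=Q_{cl}(K[Z_k])\subseteq Q$. The
sum $\sum_xE_kx$, over a transversal of $Z_k$ in $Z_{k+1}$, is
direct, and conjugation by $G$ preserves each summand. The left
$E_k$-span of $J\cap K[Z_{k+1}]$ is stable under this conjugation and
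under right multiplication by $Z_{k+1}$. Choose in it an element
$\alpha\neq0$ with the fewest non-zero components. We may assume that
its component in $E_k$ is $1$. By minimality $g^{-1}\alpha g=\alpha$
for all $g\in G$, so every component commutes with $G$. If
$0\neq\beta\in E_kx$ is a component, then $\ell(\beta)\in Z_kx\cap
Z$, whence $x\in Z_k$. Thus $\alpha=1$, and clearing denominators
gives $J\cap K[Z_k]\neq0$.
\end{proof}

\begin{theorem}\label{algebra}
Let $S$ be an order in a torsion free nilpotent group $G$ and let $K$
be a field. Then $K[S]$ is a Krull order if and only if $S$ is a
Krull order and $\U(S)\cap Z$ satisfies the ascending chain condition
on cyclic subgroups. In this case $J\mapsto K[J]$ induces an
isomorphism $\Cl(S)\cong\Cl(K[S])$.
\end{theorem}
\begin{proof}
Let $J$ be a fractional ideal of $S$. If $q\in Q$ and $qJ\subseteq R$
then $q\in K[G]$. Comparing supports, we get $(R:_lK[J])=K[(S:_lJ)]$,
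and likewise on the right.

Assume that $R$ is a Krull order. If $g\in G$ and $gJ\subseteq J$ or
$Jg\subseteq J$, then $g\in R\cap G=S$. So $S$ is a maximal order.
Divisorial ideals $J$ give divisorial ideals $K[J]$, hence $S$ is a
Krull order. A strictly ascending chain of non-trivial cyclic
subgroups $\langle z_i\rangle$ of $\U(S)\cap Z$ gives a strictly
ascending chain of divisorial ideals $(z_i-1)R$, so it is finite.

Conversely, assume the two conditions. The homomorphism $Z\to D(S)$,
$z\mapsto zS$, has kernel $\U(S)\cap Z$. So $Z$ is the direct product
of this kernel and a free abelian group, and it has the ascending
chain condition on cyclic subgroups. The group algebra of a torsion
free abelian group with this property is factorial \cite[Section
14]{gil}. Let $F$ be the field of fractions of $K[Z]$, let $Y$ be a
transversal of $Z$ in $G$, and put
$$\Lambda=F\cdot K[B]=\bigoplus_{x\in Y\cap B}Fx .$$

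We define a family $\mathcal V$ of functions on $\Lambda$, all taking
the value $\infty$ at $0$. For each prime element $p$ of $K[Z]$, up
to associates, let $v_p(\sum q_xx)$ be the least $p$-adic value of
the coefficients $q_x\in F$. The ring $K[G]/pK[G]$ is a crossed
product of an ordered group over a domain, so it is a domain. Hence
$v_p(qq')=v_p(q)+v_p(q')$.

For $P\in X(S)$ and $0\neq\alpha\in K[B]$, let $v_P(\alpha)$ be the
least value of $v_P$ on $\supp(\alpha)$. Given non-zero
$\alpha,\beta\in K[B]$, let $a$ and $b$ be the largest elements of
their supports at which these least values are attained. Choose $u$
as in Lemma~\ref{val}(2), with $u=1$ if $\alpha\in K[Z]$. Suppose
$a'ub'=aub$ with $a'\in\supp(\alpha)$ and $b'\in\supp(\beta)$. Then
$v_P(a')+v_P(b')\leq v_P(a)+v_P(b)$. So $a'\leq a$ and $b'\leq b$,
which forces $a'=a$ and $b'=b$. Therefore $aub\in\supp(\alpha
u\beta)$ and $v_P(\alpha u\beta)=v_P(\alpha)+v_P(\beta)$. In
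particular, we can extend $v_P$ to $\Lambda$ by
$v_P(c^{-1}\alpha)=v_P(\alpha)-v_P(c)$ for $0\neq c\in K[Z]$.

Let $\mathcal V$ consist of all $v_p$ and all $v_P$. For non-zero
$q,q'\in\Lambda$ and $v\in\mathcal V$ we have
\begin{equation}\label{gauss}
\min_{u\in S}v(quq')=v(q)+v(q').
\end{equation}
Moreover $v(q)=0$ for almost all $v$. The conditions $v_p\geq0$
define $K[B]$ in $\Lambda$, so
\begin{equation}\label{inter}
R=\{q\in\Lambda\mid v(q)\geq0\mbox{ for all }v\in\mathcal V\}.
\end{equation}

Let $I$ be a non-zero ideal of $R$. We claim that
$(R:_lI)\subseteq\Lambda$. Call $\alpha\in K[G]$ bounded if $\alpha
I'\subseteq R$ for some non-zero ideal $I'$ of $R$. The bounded
elements form an additive group containing $K[B]$. To see that it
equals $K[B]$, we remove leading terms as in \cite[Proposition
2.1]{gjo}. If $\alpha\neq0$ and $\alpha I'\subseteq R$, then
$J=\ell(I'\setminus\{0\})$ is an ideal of $S$ and
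$\ell(\alpha)\in(S:J)\subseteq B$. Subtracting the leading term
leaves a bounded element with smaller support, so $\alpha\in K[B]$ by
induction. Now let $qI\subseteq R$. By Lemma~\ref{centre}, $qc\in
K[G]$ for some $0\neq c\in K[Z]$. Choose a non-zero ideal $I'$ with
$cI'\subseteq R$. Then $qcII'\subseteq R$, so $qc\in K[B]$ and the
claim follows. Symmetrically, $(R:_rI)\subseteq\Lambda$.

Put $v(I)=\min_{\alpha\in I}v(\alpha)$. These integers are
non-negative and almost all zero. If $qI\subseteq I$ or $Iq\subseteq
I$, then $q\in\Lambda$, and (\ref{gauss}) gives $v(q)+v(I)\geq v(I)$
for all $v$. So $q\in R$ by (\ref{inter}), and $R$ is a maximal
order. In the same way,
$$(R:I)=\{q\in\Lambda\mid v(q)+v(I)\geq0\mbox{ for all }
v\in\mathcal V\}.$$
Thus a divisorial ideal $I$ is determined by the numbers $v(I)$. They
can only decrease along an ascending chain, so $R$ is a Krull order.

Finally, $J\mapsto K[J]$ is a homomorphism $D(S)\to D(R)$. Given a
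divisorial ideal $I\subseteq R$, put $c=\prod_pp^{v_p(I)}$ and let
$J\in D(S)$ have exponents $v_P(I)-v_P(c)$. Then $cK[J]$ is a
divisorial ideal of $R$ with the same numbers as $I$, so $I=cK[J]$.
Hence $\Cl(S)\to\Cl(R)$ is onto. If $K[J]=aR=Ra$, then $a$ is a unit
of $K[G]$, so it is a scalar multiple of some $g\in G$. Then
$J=gS=Sg$, which proves injectivity.
\end{proof}

\section{Krull orders in finitely generated nilpotent groups}

In this section $G$ is finitely generated, and it may have torsion.
For a function $h\colon G\to\Z$ with $h(1)=0$ put
\begin{align*}
S(h)&=\{g\in G\mid h(gx)\geq h(x)\mbox{ for all }x\in G\},\\
H(h)&=\{k\in G\mid h(xk)=h(x)+h(k)\mbox{ for all }x\in G\}.
\end{align*}
Then $S(h)$ is a monoid, and $H(h)$ is a subgroup on which $h$ is a
homomorphism. Let $N(h)$ be the kernel of this homomorphism. We call
$h$ a \emph{height} for an order $S$ if
\begin{enumerate}
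\item[(H1)] $S\subseteq S(h)$,
\item[(H2)] $h(H(h))=\Z$,
\item[(H3)] $h(y)\geq h(x)$ implies $y\in SxN(h)$.
\end{enumerate}
So $h$ is given by a subgroup, a homomorphism of it onto $\Z$, and
one integer for each left coset. In other words, $G$ acts by monomial
matrices over $K[X,X^{-1}]$ in the representation induced from
$k\mapsto X^{h(k)}$. After the basis is scaled by these integers,
$S(h)$ consists of the elements whose matrices have entries in
$K[X]$.

The difference $h(gx)-h(x)$ depends only on $g$ and the coset
$xH(h)$. If it is bounded below as a function of $x$, we write $T(g)$
for the set of cosets at which it is least.

The following proposition is the main step. In its proof, the
enlargement of the subgroup $L$ is modelled on the classical proof
that irreducible representations of nilpotent groups are monomial
(compare \cite{kir}).

\begin{proposition}\label{key}
Let $S$ be a Krull order in $G$, let $P\in X(S)$ and $v=v_P$. There
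is a height $h$ for $S$ such that, with $H=H(h)$,
\begin{enumerate}
\item $v(b)=\min_{x\in G}\,(h(bx)-h(x))$ for all $b\in B$;
\item for all $g,g'\in G$ and every integer $j\geq0$ there exists
$s\in S$ with $v(s)=j$, $T(s)=\{gH\}$ and $sgH=g'H$.
\end{enumerate}
\end{proposition}
\begin{proof}
Call a word $(b_m,\ldots,b_1)$ with letters in $B$ \emph{tight} if
$v(b_m\cdots b_1)=\sum v(b_i)$. The inequality $\geq$ always holds.
By Lemma~\ref{val}(2), consecutive letters of a tight word form a
tight word, and for tight words $W,W'$ there is a letter $u$ such
that $(W,u,W')$ is tight. List the countably many tight words as
$W_1,W_2,\ldots$, each one infinitely often. Put $V_1=W_1$ and form
tight words $V_{i+1}=(W_i,u_i,V_i,u_i',W_i)$. In the limit we obtain
a sequence $(a_n)_{n\in\Z}$ in $B$ with two properties: every block
$(a_m,\ldots,a_{n+1})$ is tight, and every tight word occurs as a
block arbitrarily far out in both directions.

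Define $x_n\in G$ and $\lambda_n\in\Z$ by $x_0=1$, $\lambda_0=0$,
$x_n=a_nx_{n-1}$ and $\lambda_n=v(a_n)+\lambda_{n-1}$. For $m\geq n$
we have $x_mx_n^{-1}\in B$ and $v(x_mx_n^{-1})=\lambda_m-\lambda_n$.

\medskip\noindent
\emph{Step 1: construction of $h$.} We first show that, for $g\in G$
and $m\in\Z$, one has $gx_mx_n^{-1}\in B$ for all $n\ll0$. This is
clear for $g\in Z_0$. Suppose it holds on $Z_k$ and let $g\in
Z_{k+1}$. Choose $b\in B$ with $gb\in B$, and $i\leq m$ with $a_i=b$.
Put $w=x_mx_i^{-1}\in B$. Then $gwb=w(gb)z$ for some $z\in Z_k$, and
$$gx_mx_n^{-1}=w\,(gb)\,(zx_{i-1}x_n^{-1})\in B\quad\mbox{for }n\ll0.$$
Symmetrically, for fixed $g$ and $n$, one has $x_mx_n^{-1}g\in B$ for
all $m\gg0$.

For $n\ll0$ the integers $v(gx_n^{-1})+\lambda_n$ are therefore
defined, and they do not decrease as $n$ decreases. If $x_mg^{-1}\in
B$, they are bounded above by $\lambda_m-v(x_mg^{-1})$. So they are
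eventually constant, and we put
$$h(g)=\lim_{n\to-\infty}\bigl(v(gx_n^{-1})+\lambda_n\bigr).$$
It follows that
\begin{equation}\label{ineq}
h(x_n)=\lambda_n,\qquad h(bg)\geq v(b)+h(g)\quad(b\in B,\ g\in G).
\end{equation}
Every $b\in B$ is some $a_n$, and then equality holds for
$g=x_{n-1}$. This proves (1).

Put $h_n(g)=h(gx_n)-\lambda_n$. Then $h_n$ also satisfies the
inequality in (\ref{ineq}). Moreover $H(h_n)=x_nHx_n^{-1}$, and
$h_n(x_nkx_n^{-1})=h(k)$ for $k\in H$. For $n\leq m$ and
$r=x_mx_n^{-1}$ we have
\begin{equation}\label{shift}
h_n(gr)=h_m(g)+v(r).
\end{equation}
If $g$ and $m$ are fixed and $n\ll0$, then also
\begin{equation}\label{limit}
gr\in B\quad\mbox{and}\quad v(gr)=h_m(g)+v(r).
\end{equation}

\medskip\noindent
\emph{Step 2: cylinders.} A cylinder is a set of the form
$$C(n,d)=\{n'\in\Z\mid a_{n'+i}=a_{n+i}\mbox{ for }|i|\leq d\}.$$
It is unbounded in both directions. If $n$ lies in a cylinder $C$,
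then $C(n,d)\subseteq C$ for large $d$. We claim that, given $g\in
G$, every cylinder $C$ contains a cylinder on which $n\mapsto h_n(g)$
is constant.

Let $n\in C$. Take $r=x_nx_l^{-1}$ with $l\ll0$, so that
$v(gr)=h_n(g)+v(r)$. Take $w=x_mx_n^{-1}$ with $m\gg0$, so that
$wg^{-1}\in B$. If $d$ is large and $n'\in C(n,d)$, the same two
blocks are adjacent to $n'$. By (\ref{ineq}) and (\ref{shift}),
$$h_n(g)=v(gr)-v(r)\leq h_{n'}(g)\leq v(w)-v(wg^{-1}).$$
So, after shrinking $C$, our function has a maximum on $C$. The left
inequality, applied at an index $n$ where the maximum is attained,
proves the claim.

\medskip\noindent
\emph{Step 3: there is a cylinder on which $x_nH$ is constant.} Call
a pair $(C,L)$, consisting of a cylinder and a subgroup of $G$,
admissible if $L\subseteq H(h_n)$ for all $n\in C$ and the
restriction $\varphi$ of $h_n$ to $L$ is independent of $n\in C$.
Pairs with $L=\{1\}$ are admissible. Since $G$ has the maximum
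condition on subgroups, we can choose an admissible pair with $L$
maximal. We remain free to shrink $C$. Let
$$M=\{g\in G\mid g^{-1}Lg=L,\ \varphi(g^{-1}kg)=\varphi(k)
\mbox{ for all }k\in L\}.$$
This group contains $L$. The kernel $L_0$ of $\varphi$ is normal in
$M$, and $L/L_0$ is central in $M/L_0$.

Let $m,n\in C$ and $r=x_mx_n^{-1}$. For large $d$, every $n'\in
C(n,d)$ satisfies $n'\in C$, $m'=n'+m-n\in C$ and $x_{m'}=rx_{n'}$.
Hence $r^{-1}Lr\subseteq H(h_{n'})$, and
$h_{n'}(r^{-1}kr)=h_{m'}(k)=\varphi(k)$ for $k\in L$. So the pair
$(C(n,d),\langle L,r^{-1}Lr\rangle)$ is admissible. By maximality,
$r^{-1}Lr\subseteq L$ and $\varphi(r^{-1}kr)=\varphi(k)$. As $m$ and
$n$ can be interchanged, we get $r\in M$. It now suffices to prove
that $M=L$, for then $r\in x_nHx_n^{-1}$ and $x_mH=x_nH$.

Suppose $M\neq L$. By nilpotency there is $y\in M\setminus L$ whose
image in $M/L$ is central. By Step 2 we may assume that $e=h_n(y)$
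and $e'=h_n(y^{-1})$ are independent of $n\in C$. Let $n<m$ be in $C$
and $r=x_mx_n^{-1}$. Write $yr=ryk$ with $k\in L$. Then
$$e+v(r)=h_n(yr)=h_n(ry)+\varphi(k)\geq v(r)+e+\varphi(k),$$
so $\varphi(k)\leq0$. Since $y^{-1}r\in ry^{-1}k^{-1}L_0$, the same
computation for $y^{-1}$ gives $\varphi(k)\geq0$. Thus $y$ commutes
modulo $L_0$ with all such elements $r$.

Fix $m\in C$ and $g\in G$, and take $n\in C$ with $n\ll0$. By
(\ref{shift}) and (\ref{limit}),
$$h_m(gy)+v(r)=h_n(gyr)=h_n(gry)\geq v(gr)+e=h_m(g)+v(r)+e.$$
The same applies to $y^{-1}$. So, for all $m\in C$ and $g\in G$,
\begin{equation}\label{two}
h_m(gy)\geq h_m(g)+e,\qquad h_m(gy^{-1})\geq h_m(g)+e'.
\end{equation}

Next we show that $e+e'\geq0$. Write $C=C(n_0,d)$. Choose
$n_1<\cdots<n_6$ in $C$ with gaps larger than $d$, and put
$r_i=x_{n_{i+1}}x_{n_i}^{-1}$. By (\ref{limit}) we can arrange that
$yr_3\in B$ and $v(yr_3)=e+v(r_3)$. In the block
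$(a_{n_6},\ldots,a_{n_1+1})$ replace the letters
$a_{n_4},\ldots,a_{n_3+1}$ by the single letter $yr_3$. The product
$b=r_5r_4yr_3r_2r_1$ of the new word lies in
$yx_{n_6}x_{n_1}^{-1}L_0$. Hence
$$v(b)\leq h_{n_1}(b)=e+\lambda_{n_6}-\lambda_{n_1}.$$
The right side is the sum of the values of the letters. So the new
word is tight, and it occurs in our sequence. The letters within
distance $d$ of $n_2$ and $n_5$ were not changed. Therefore there
exist $n<m$ in $C$ such that $r'=x_mx_n^{-1}$ equals $r_4yr_3r_2$.
With $r=r_4r_3r_2$ we have $v(r')=e+v(r)$ and $y^{-1}r'\in rL_0$. It
follows that
$$e'+e+v(r)=h_m(y^{-1})+v(r')=h_n(y^{-1}r')=h_n(r)\geq v(r),$$
as claimed.

Now (\ref{two}) gives $h_m(g)\geq h_m(gy)+e'\geq h_m(g)+e+e'\geq
h_m(g)$. Hence $h_m(gy)=h_m(g)+e$ for all $g\in G$ and $m\in C$. This
means that $(C,\langle L,y\rangle)$ is admissible, contrary to the
choice of $L$.

\medskip\noindent
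\emph{Step 4: location of blocks.} Let $C=C(n_0,d)$ be the cylinder
found in Step 3. Let $W$ be a tight word, possibly empty, with
product $w$, and let $gH\in T(w)$. We claim that $W$ occurs as a
block $(\ldots,a_{m+2},a_{m+1})$ with $x_m\in gH$.

Choose $l$ such that $b=gx_l^{-1}\in B$ and $v(b)=h(g)-\lambda_l$.
Choose $n\in C$ with $n+d\leq l$. By (\ref{ineq}), the product of the
word $(W,b,a_l,\ldots,a_{n-d})$ has value at most
$$h(wg)-\lambda_{n-d-1}=v(w)+v(b)+\lambda_l-\lambda_{n-d-1}.$$
So this word is tight. In an occurrence of it, let $m$ and $n'$ be
the positions of the letters $b$ and $a_n$. Then $n'\in C$ and
$x_m=gx_n^{-1}x_{n'}\in gH$, which proves the claim.

The empty word shows that every coset $gH$ contains some $x_m$. Next
take the word $W_0=(a_{n_0+d},\ldots,a_{n_0-d})$, with product $w_0$.
In this case $m+d+1\in C$, so $gH=(a_{n_0}\cdots
a_{n_0-d})^{-1}x_{n_0}H$. Thus $T(w_0)$ consists of one coset.

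\medskip\noindent
\emph{Step 5: conclusion.} For $a,b\in B$, part (1) gives
\begin{equation}\label{tight}
v(ab)=v(a)+v(b)\iff T(b)\cap b^{-1}T(a)\neq\emptyset,
\end{equation}
and in this case $T(ab)=T(b)\cap b^{-1}T(a)$. So $|T(w)|=1$ whenever
$w$ is the product of a block containing $W_0$.

Let $x_n\in gH$ and $x_m\in g'H$. Put $p=x_{n'}x_n^{-1}$ with
$n'\gg0$, and $q=x_mx_{m'}^{-1}$ with $m'\ll0$. Then $T(p)=\{gH\}$
and $qT(q)=\{g'H\}$. By Lemma~\ref{val}(3) there is $b\in B$ with
$$v(b)=j-v(p)-v(q),\qquad v_{P'}(b)\geq-v_{P'}(p)-v_{P'}(q)\quad
(P'\neq P).$$
Choose $u,u'\in S\setminus P$ such that $(q,u',b,u,p)$ is tight, and
let $s$ be its product. Then $s\in S$ and $v(s)=j$. Also
$T(s)\subseteq T(p)$ and $sT(s)\subseteq qT(q)$. This proves (2).

Property (H1) follows from (1). The element $s$ in (2) satisfies
$h(sg)=h(g)+j$. The choice $g=g'=1$, $j=1$ gives (H2), and the choice
$j=h(g')-h(g)$ gives (H3).
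\end{proof}

\begin{theorem}\label{structure}
Let $S$ be an order in a finitely generated nilpotent group $G$. Then
$S$ is a Krull order if and only if
$$S=S(h_1)\cap\cdots\cap S(h_r)$$
for some heights $h_1,\ldots,h_r$ for $S$ (with $S=G$ if $r=0$). In
this case $X(S)$ is finite, and one can take one height for each
$P\in X(S)$, as in Proposition~\ref{key}.
\end{theorem}
\begin{proof}
Let $S$ be a Krull order and choose heights $h_P$ by
Proposition~\ref{key}. The monoid $S'=\bigcap_PS(h_P)$ satisfies
$S'\cap B=S$. We show by induction on $k$ that $S'\cap SZ_k=S$, the
case $k=0$ being clear. Let $g=zs\in S'$ with $z\in Z_{k+1}$ and
$s\in S$. Choose $c,d\in S$ with $cz,zd\in S$. As $z$ is central
modulo $Z_k$, both $cSgS$ and $SgSd$ lie in $S'\cap SZ_k=S$. So $g\in
S'\cap B=S$. This completes the induction, and hence $S'=S$.

To see that $X(S)$ is finite, suppose $h=h_P$ satisfies $Z_k\subseteq
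N(h)$, and let $z\in Z_{k+1}$. The function
$$\delta(x)=h(zx)-h(x)=h(xz)-h(x)$$
is constant on left cosets of $H=H(h)$, by the first expression. If
$s\in S$ and $xH\in T(s)$, then $\delta(sx)\geq\delta(x)$, by the
second. So $\delta$ is constant by Proposition~\ref{key}(2). Thus
$z\in H$, and $h(z)=v_P(zs)-v_P(s)$ for any $s\in S$ with $zs\in S$.
For fixed $z$ this difference vanishes for almost all $P$. Every
$Z_k$ is finitely generated, so induction shows that $Z_k\subseteq
N(h_P)$ for almost all $P$. Since $N(h_P)\neq G$ by (H2), the set
$X(S)$ is finite.

Conversely, assume that $S=\bigcap_{i=1}^rS(h_i)$ for heights $h_i$.
Put $A_i(n)=\{x\in G\mid h_i(x)\geq n\}$. By (H2) there is $t_i\in G$
with $A_i(n)t_i=A_i(n+1)$ for all $n$. So $g\in S(h_i)$ as soon as
$gA_i(n)\subseteq A_i(n)$ for one $n$. By (H3), a non-empty set
$A\subseteq G$ with $SAN(h_i)=A$ is either $G$ or one of the sets
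$A_i(n)$. Hence, for each ideal $I$ of $S$, there is an integer
$m_i=m_i(I)\geq0$ such that
$$IA_i(n)=A_i(n+m_i)\quad\mbox{for all }n.$$
If $gI\subseteq I$, then $gA_i(m_i)\subseteq A_i(m_i)$ for all $i$,
so $g\in S$. If $Ig\subseteq I$, then $A=SgA_i(0)$ satisfies
$IA\subseteq A_i(m_i)$. So $A=A_i(n)$ with $n\geq0$, and again $g\in
S$. Thus $S$ is a maximal order. Finally, $gI\subseteq S$ if and only
if $gA_i(m_i)\subseteq A_i(0)$ for all $i$. So a divisorial ideal $I$
is determined by $m_1(I),\ldots,m_r(I)$. These numbers do not
increase when $I$ grows, and the chain condition follows.
\end{proof}

We can now say exactly when the commutative picture persists. By a
divisorial right ideal we mean a right ideal of $S$ that is an
intersection of sets $gS$, $g\in G$. For two-sided ideals this agrees
with the earlier notion.

\begin{corollary}\label{normal}
For a Krull order $S$ in a finitely generated nilpotent group $G$ the
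following are equivalent.
\begin{enumerate}
\item The heights $h_P$ of Proposition~\ref{key} are homomorphisms.
\item $G'\subseteq S$.
\item $S$ is normalizing.
\item $K[S]$ is right Noetherian.
\item $S$ has the ascending chain condition on divisorial right
ideals.
\end{enumerate}
\end{corollary}
\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ and
$(4)\Rightarrow(5)$ are immediate. Right ideals of a normalizing
monoid are two-sided, so (3) implies (5). If (1) holds, then $S/G'$
is finitely generated by Gordan's lemma, and hence so is $S$. The
algebra of a finitely generated order that contains the derived
subgroup of its polycyclic group of quotients is Noetherian (see
\cite[Chapter 4]{book}). So (4) holds.

Assume (5), and let $h=h_P$, $H=H(h)$. By Proposition~\ref{key}(2),
for each coset $\xi\in G/H$ there is $e_\xi\in S\setminus P$ with
$T(e_\xi)=\{\xi\}$ and $e_\xi\xi=\xi$. By (\ref{tight}), $e_\xi
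e_\eta\in P$ exactly when $\xi\neq\eta$. Distinct cosets
$\xi_1,\xi_2,\ldots$ would give a strictly ascending chain of
divisorial right ideals $S\cap\bigcap_{i>n}e_{\xi_i}^{-1}P$. So $H$
has finite index.

Suppose $H\neq G$. Then some $y\notin H$ normalizes $H$. Its action
on $\operatorname{Hom}(H,\Z)$ is unipotent and of finite order, hence
trivial. The element $e=e_H$ lies in $H$, so
$h(ey)-h(y)=h(y^{-1}ey)=h(e)$. Thus $yH\in T(e)=\{H\}$, a
contradiction.
\end{proof}

These conditions always hold in class two, in accordance with
\cite{jok,jok2}. Indeed, the proof of Theorem~\ref{structure} shows
that $Z\subseteq H$. So, for $e=e_H$, the function $x\mapsto
h(ex)-h(x)-h(e)=h(e^{-1}x^{-1}ex)$ is a homomorphism. It is bounded
below, hence zero, and $G/H=T(e)=\{H\}$. In class three the situation
changes.

Let $E$ be the group of pairs $(f,k)$, where $k\in\Z$ and
$f\colon\Z\to\Z$ is an integer valued polynomial of degree at most
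two, with product
$$(f(n),k)\,(f'(n),k')=(f(n+k')+f'(n),\,k+k').$$
It is torsion free nilpotent of class three, and it is generated by
$t=(0,1)$ and $b=(n(n-1)/2,0)$. The element $z=(1,0)$ lies in $E'$.
The cone of polynomials that are non-negative on $\Z$, which appears
below, is familiar from the toric construction of the Tate curve
\cite{mum}.

\begin{example}\label{ex}
For every function $\rho\colon\Z\to\{0,1\}$ with $\rho(0)=0$,
$$S_\rho=\{(f,k)\in E\mid f(n)\geq\rho(n+k)-\rho(n)
\mbox{ for all }n\in\Z\}$$
is a Krull order in $E$ that is not normalizing, and $K[S_\rho]$ is a
Krull order that is not Noetherian. These monoids fall into a
continuum of isomorphism classes. The monoid $S_0=\{(f,k)\mid
f\geq0\}$ is generated by $t,t^{-1},b,z$.
\end{example}
\begin{proof}
Put $h(f,k)=f(0)-\rho(k)$. Then $S_\rho=S(h)$. Given $g\in E$, the
element $c=(m(n^2+1),0)$ satisfies $c,cg,gc\in S_\rho$ for large $m$.
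So $S_\rho$ is an order in $E$. All pairs $(f,0)$ lie in $H(h)$,
which gives (H2). Let $x=(f_0,n_0)$ and $y=(f_1,n_1)$ with $h(y)\geq
h(x)$. Then $j=f_1(0)-f_0(0)\geq\rho(n_1)-\rho(n_0)\geq-1$, and so
$$s=(j+2(n-n_0)^2,\ n_1-n_0)\in S_\rho.$$
We have $y=sx\,(f,0)$ for some $f$ with $f(0)=0$. This proves (H3).
By Theorems~\ref{structure} and~\ref{algebra}, $S_\rho$ and
$K[S_\rho]$ are Krull orders. Since $z^{-1}\notin S_\rho$, all
conditions of Corollary~\ref{normal} fail.

The elements $s$ with $n_0=0$ show that $\rho(k)=\min\{f(0)\mid
(f,k)\in S_\rho\}$. So the monoids $S_\rho$ are distinct. An
isomorphism between two of them extends to one of the countably many
automorphisms of $E$. Hence there is a continuum of isomorphism
classes.

Finally, $(f,k)=t^k(f,0)$, and conjugation by $t$ translates the
argument of $f$. Let $f\geq0$. Up to translation and a non-negative
power of $z$, we may assume that $f(0)=0$. Then
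$$f(n)=f(-1)\,\frac{n(n-1)}2+f(1)\,\frac{n(n+1)}2,$$
so $(f,0)$ is a product of non-negative powers of $b$ and $t^{-1}bt$.
\end{proof}

Heights pull back along epimorphisms. So Example~\ref{ex} gives a
continuum of non-normalizing Krull orders, including a finitely
generated one, in every finitely generated nilpotent group that maps
onto $E$. This covers the free nilpotent groups mentioned in the
introduction. We do not know precisely which groups contain such
orders. Also, Theorem~\ref{algebra} needs no finiteness assumption,
whereas the proof of Proposition~\ref{key} uses the maximum condition
on subgroups. We do not know whether families of heights describe the
Krull orders in nilpotent groups that are not finitely generated.

\end{document}
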